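\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{A short proof of Lombardo's Pink-type theorem for $\SL_2(\Z_\ell)^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lombardo proved that every open subgroup of $\SL_2(\Z_\ell)^n$ has a subgroup of bounded index whose congruence level is controlled by its Pink Lie algebra. We give a short elementary proof, which treats all $n$ at once and does not use Pink's theorem. The resulting bound on the level is independent of $n$.
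\end{abstract}

\section{Motivation and statement of the result}

To prove an explicit open image theorem for a product of elliptic curves, one has to exhibit a congruence subgroup of $\SL_2(\Z_\ell)^n$ inside the image of a Galois representation. The arithmetic input, however, is linear: it says that a certain $\Z_\ell$-module attached to the image is large. For pro-$\ell$ groups and odd $\ell$, the way back from the module to the group is provided by a theorem of Pink \cite{Pink}. Passing to a pro-$\ell$ subgroup costs an index that grows with $\ell$, and Lombardo \cite{LomPink} showed that an index bounded in terms of $n$ is enough; he applied this to products of elliptic curves in \cite{LomProducts}. Our purpose is to give a simpler proof of his theorem. Its statement involves the following objects.

\begin{definition}
Given a prime $\ell$ and positive integers $n$ and $t$, we write $\cB_\ell(t)$ for the kernel of the reduction $\SL_2(\Z_\ell)^n \to \SL_2(\Z/\ell^t\Z)^n$.
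\end{definition}

\begin{definition}{(cf.~\cite{Pink,LomPink})}
For a $2\times 2$ matrix $X$ over $\Z_\ell$ put $\Theta(X)=X-\frac12\tr(X)$, and extend $\Theta$ to $n$-tuples componentwise. Let $G$ be a closed subgroup of $\SL_2(\Z_\ell)^n$, trivial modulo $4$ if $\ell=2$. Its Lie algebra $\cL(G)\subseteq \fsl_2(\Z_\ell)^n$ is the $\Z_\ell$-span of $\Theta(G)$.
\end{definition}

\begin{theorem}\label{thm_Main}
Let $\ell$ be a prime, $n$ a positive integer and $G$ an open subgroup of $\SL_2(\Z_\ell)^n$.
\begin{enumerate}
\item If $\ell$ is odd, $G$ has an open subgroup $H$ of index at most $\max\{12,4^n\}$ such that, for every integer $k>0$,
\[
\cL(H)\supseteq \ell^k\fsl_2(\Z_\ell)^n \quad\Longrightarrow\quad H\supseteq \cB_\ell(6k+1).
\]
\item If $\ell=2$, the open subgroup $H=G\cap\cB_2(2)$ has index dividing $48^n$ and, for every integer $k>0$,
\[
\cL(H)\supseteq 2^k\fsl_2(\Z_2)^n \quad\Longrightarrow\quad H\supseteq \cB_2(14k+3).
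\]
\end{enumerate}
\end{theorem}

This implies the main theorem of \cite{LomPink}, where for odd $\ell$ the index is at most $24^n48^{n(n-1)}$ and the level is $80(\max\{n,2\}-1)k$, while for $\ell=2$ the index divides $96^n$ and the level is $607(\max\{n,2\}-1)k$. One cannot always take $H=G$: for odd $\ell$ and any $r\geq 2$, the group of pairs $(a,b)$ with $a\equiv\pm b \pmod{\ell^r}$ has Lie algebra $\fsl_2(\Z_\ell)^2$, yet does not contain $\cB_\ell(r-1)$.

The proof in \cite{LomPink} reduces to the cases $n=1$, treated in \cite{LomBounds}, and $n=2$. For odd $\ell$ the latter uses Pink's theorem, a case analysis of the pair of residual images, and the automorphisms of $\SL_2(\Z/\ell^m\Z)$; for $\ell=2$ it shows that certain approximate homomorphisms are approximately inner. More recently Chen \cite[Propositions 3.2 and 4.1]{Chen} has bounded the level of pro-$\ell$ groups, over more general rings, by Pink's theorem for odd $\ell$ and by estimates on logarithms of products for $\ell=2$. Chen's result at $2$ gives another route to the even case, with a level that grows with $n$. Smaller levels than ours are known for $n=1$ \cite{LomBounds,Chen} and for pro-$\ell$ groups with $\ell$ odd \cite{Pink}.

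We work instead with the span $\cS(G)$ of the elements $\Theta(g^2)$. The reason is that $\operatorname{Ad}(g)-\operatorname{Ad}(g)^{-1}$ is exactly the bracket with $\Theta(g^2)$. If $\cS(G)$ is large, one can therefore separate all $n$ factors by linear algebra in a single abelian quotient $\cB_\ell(m)/\cB_\ell(2m)$; this is done in section \ref{sect_Criterion}. It remains to compare $\cS$ with $\cL$. For odd $\ell$ a matrix identity shows that $\cS(G)$ is the Lie algebra of the subgroup generated by squares (section \ref{sect_Odd}), and for $\ell=2$ the binomial series suffices (section \ref{sect_Even}). We quote only two classical facts on finite groups, both of which serve to bound the index.

Several of these ingredients have precedents. The operator $\operatorname{Ad}(g)-\operatorname{Ad}(g)^{-1}$ and a binomial series both occur in the proof of \cite[Lemma 4.2]{Chen}. The subgroup generated by squares is a standard tool for Fuchsian and Kleinian groups \cite{Takeuchi,MR}, and the role of squares of traces in large image theorems is emphasized in \cite{CLM}. The ring built in section \ref{sect_Odd} is modelled on Pink's use of the traces $\tr(XY)$ for $X,Y\in\cL(G)$.

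\medskip

\noindent\textbf{Notation.} We put $R=\Z_\ell^n$ and identify $\SL_2(\Z_\ell)^n$ with $\SL_2(R)$ and $\fsl_2(\Z_\ell)^n$ with $\fg=\fsl_2(R)$. Traces thus lie in $R$, whose elements we regard as scalar matrices. The map $\Theta:M_2(R)\to\frac12\fg$ is $R$-linear, but spans and submodules are always taken over $\Z_\ell$. The bracket $[X,Y]$ always means $XY-YX$. We write $X_i$ for the $i$-th component of $X$, and $v_\ell(X_i)$ for the least valuation of an entry of $X_i$. Likewise $G_i$ is the $i$-th projection of a group $G$, and $G(\ell^t)$, $G_i(\ell^t)$ are the images of $G$, $G_i$ modulo $\ell^t$. We set $v=v_\ell(2)$. By the Cayley--Hamilton theorem, every $g\in\SL_2(R)$ satisfies
\begin{equation}\label{eq_CH}
g+g^{-1}=\tr(g),\qquad g-g^{-1}=2\Theta(g),\qquad \Theta(g^2)=\tr(g)\Theta(g).
\end{equation}

\section{Preliminary lemmas}

\subsection{Congruence subgroups}
The first lemma is the usual lifting argument, as in \cite[IV-23, Lemma 3]{SerreAbelian}.

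\begin{lemma}\label{lemma_Powers}
Let $t\geq 1+v$ be an integer.
\begin{enumerate}
\item For $X\in M_2(R)$ and every integer $e\geq1$ we have $(1+\ell^tX)^e\equiv 1+e\ell^tX \pmod{\ell^{t+v_\ell(e)+1}}$. In particular, if $v_\ell(g_i-1)\geq 1+v$, then $v_\ell(g_i^e-1)=v_\ell(g_i-1)+v_\ell(e)$.
\item Every element of $\cB_\ell(t)$ is congruent modulo $\ell^{2t}$ to $1+\ell^tX$ for some $X\in\fg$.
\item Let $G$ be a closed subgroup of $\SL_2(R)$ that contains, for every $X\in\fg$, an element congruent to $1+\ell^tX$ modulo $\ell^{t+1}$. Then $G$ contains $\cB_\ell(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The binomial formula gives the congruence when $e$ is prime to $\ell$ or equal to $\ell$. The general case follows by induction on $v_\ell(e)$.

(2) If $\det(1+\ell^tY)=1$, then $\tr(Y)=-\ell^t\det(Y)$. We obtain $X$ by subtracting $\tr(Y)$ from a diagonal entry of $Y$.

(3) Taking $\ell$-th powers, we see from (1) that the hypothesis holds with any $r\geq t$ in place of $t$. By (2) this gives $\cB_\ell(r)\subseteq G\cdot\cB_\ell(r+1)$. Hence $\cB_\ell(t)\subseteq\bigcap_r G\cdot\cB_\ell(r)=G$.
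\end{proof}

\subsection{Submodules of $\fsl_2(\Z_\ell)^n$}

\begin{definition}
For a closed subgroup $G$ of $\SL_2(R)$, trivial modulo $4$ if $\ell=2$, we let $\cS(G)\subseteq\cL(G)$ be the span of $\{\Theta(g^2) \mid g\in G\}$.
\end{definition}

\begin{lemma}\label{lemma_Bracket}
If a submodule $W$ of $\fg$ is stable under conjugation by $G$, then $[\cS(G),W]\subseteq W$.
\end{lemma}

\begin{proof}
By \eqref{eq_CH} we have $gXg^{-1}-g^{-1}Xg=\tr(g)[g,X]=[\Theta(g^2),X]$.
\end{proof}

The next lemma takes the place of the one on conjugation-stable subalgebras in \cite[\S2]{LomPink}.

\begin{lemma}\label{lemma_Submodules}
Let $s,t\geq0$ be integers and $W$ a submodule of $\fg$ with $[\ell^s\fg,W]\subseteq W$. Suppose that for every $i$ there is $w\in W$ with $v_\ell(w_i)\leq t$. Then $W$ contains $\ell^{2s+t+2v}\fg$.
\end{lemma}

\begin{proof}
Fix $i$ and a corresponding $w$. Let $x,y,h$ be the standard basis of the $i$-th summand of $\fg$, with $[h,x]=2x$, $[h,y]=-2y$, $[x,y]=h$, and write $w_i=ax+bh+cy$. Then $W$ contains $\ell^{2s}$ times each of
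\begin{gather*}
[x,[x,w]]=-2cx,\qquad [x,[h,w]]=-2ch,\qquad [y,[x,w]]=2bh+2cy,\\
[h,[x,w]]=-4bx,\qquad [h,[y,w]]=-4by.
\end{gather*}
After replacing $(x,y,h)$ by $(y,x,-h)$ if necessary, one of $b,c$ has the least valuation among $a,b,c$. If it is $c$, the span of the first three elements contains $2cx,2ch,2cy$. If it is $b$, the span of the last three contains $4bx,4by,4bh$. In both cases $W$ contains $4\ell^{2s+t}$ times the $i$-th summand.
\end{proof}

\subsection{Groups with a cyclic reduction}

\begin{lemma}\label{lemma_Cyclic}
Let $G$ be a closed subgroup of $\SL_2(R)$, trivial modulo $4$ if $\ell=2$, and let $k>0$. If $G_i(\ell^{k+1+v})$ is cyclic for some $i$, then $\cL(G)$ does not contain $\ell^k\fg$.
\end{lemma}

\begin{proof}
Let $c\in G_i$ lift a generator. All powers of $c$ lie in $\Z_\ell+\Z_\ell c$, so $\Theta(G_i)\subseteq\Z_\ell\Theta(c)+\ell^{k+1}\fsl_2(\Z_\ell)$. The $i$-th projection of $\cL(G)$ is therefore cyclic modulo $\ell^{k+1}$, whereas $\ell^k\fsl_2(\Z_\ell)$ reduces to $\F_\ell^3$.
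\end{proof}

As in \cite{LomBounds}, we find cyclic subgroups by means of Dickson's classification. We need only the following part of it \cite[\S2.5, Proposition 16]{SerreOpen}: \emph{a subgroup of $\operatorname{PGL}_2(\F_\ell)$ of order prime to $\ell$ is cyclic, dihedral, or isomorphic to $A_4$, $S_4$ or $A_5$}. Each of these groups has a cyclic subgroup of index at most $12$.

\begin{lemma}\label{lemma_Dickson}
Let $\ell$ be odd and $k>0$. A subgroup $J$ of $\SL_2(\Z/\ell^{k+1}\Z)$ on which reduction modulo $\ell$ is injective has a cyclic subgroup of index at most $12$.
\end{lemma}

\begin{proof}
For $\ell=3$ this is clear, since $|J|\leq24$. Let $\ell\geq5$, and suppose that $1+Y\in J$ has order $\ell$. Then $Y$ is nonzero and nilpotent modulo $\ell$, so $Y^2\equiv0\pmod\ell$ and $Y^\ell\equiv0\pmod{\ell^2}$. This gives $(1+Y)^\ell\equiv1+\ell Y\not\equiv1\pmod{\ell^2}$, a contradiction.

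We may thus view $J$ as a subgroup of $\SL_2(\F_\ell)$ of order prime to $\ell$. Its projective image has a cyclic subgroup of index at most $12$, whose inverse image in $J$ has the form $\langle g\rangle$ or $\langle g,-1\rangle$. As $-1$ is the only involution of $\SL_2(\F_\ell)$, the latter group is generated by $g$ or by $-g$, according as the order of $g$ is even or odd.
\end{proof}

\section{A criterion for all $\ell$}\label{sect_Criterion}
With $\cS(G)$ in place of $\cL(G)$, the following statement holds without passing to a subgroup.

\begin{theorem}\label{thm_Criterion}
Let $G$ be a closed subgroup of $\SL_2(R)$, trivial modulo $4$ if $\ell=2$, and let $s,k$ be positive integers. Suppose that
\begin{enumerate}
\item[(a)] $\cS(G)$ contains $\ell^s\fg$;
\item[(b)] for every $i$, the reduction $G_i(\ell^{k+1+v})\to G_i(\ell^{1+v})$ has nontrivial kernel.
\end{enumerate}
Then $G$ contains $\cB_\ell(4s+2k+6v+1)$.
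\end{theorem}

The idea is to look at the image of $G\cap\cB_\ell(m)$ modulo $\ell^{2m}$, where multiplication becomes addition. Hypothesis (b) provides a nonzero vector in each coordinate, and (a) spreads these vectors over the whole last layer $\cB_\ell(2m-1)/\cB_\ell(2m)$.

\begin{proof}
Set $m=2s+k+3v+1$ and
\[
W=\left\{X\in\fg \bigm\vert 1+\ell^mX \text{ is congruent modulo } \ell^{2m} \text{ to an element of } G\right\}.
\]
This set is closed under addition and contains $\ell^m\fg$, so it is a submodule of $\fg$. It is stable under conjugation by $G$, hence $[\ell^s\fg,W]\subseteq W$ by (a) and lemma \ref{lemma_Bracket}.

Fix $i$. By (b) there is $g\in G$ with $1+v\leq v_\ell(g_i-1)\leq k+v$. The element $g^{\ell(\ell^2-1)}$ lies in $\cB_\ell(1+v)$: for odd $\ell$ the exponent is the order of $\SL_2(\F_\ell)$, and for $\ell=2$ all of $G$ lies in $\cB_2(2)$. By lemma \ref{lemma_Powers} (1), the element $u=g^{\ell^m(\ell^2-1)}$ therefore lies in $\cB_\ell(m)$, and
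\[
v_\ell(u_i-1)\leq m+k+v<2m.
\]
Lemma \ref{lemma_Powers} (2) now gives $u\equiv1+\ell^mw\pmod{\ell^{2m}}$ with $w\in W$ and $v_\ell(w_i)\leq k+v$.

It follows from lemma \ref{lemma_Submodules} that $W$ contains $\ell^{2s+k+3v}\fg=\ell^{m-1}\fg$. In other words, for every $X\in\fg$ some element of $G$ is congruent to $1+\ell^{2m-1}X$ modulo $\ell^{2m}$. By lemma \ref{lemma_Powers} (3), $G$ contains $\cB_\ell(2m-1)$.
\end{proof}

\section{Odd $\ell$}\label{sect_Odd}
When $\ell$ is odd, $\cS(G)$ is itself the Lie algebra of a subgroup of bounded index:

\begin{proposition}\label{prop_Odd}
Let $\ell$ be odd, $G$ a closed subgroup of $\SL_2(R)$, and $G^{(2)}$ the subgroup generated by the squares of the elements of $G$. Then
\begin{enumerate}
\item $G^{(2)}$ contains $G\cap\cB_\ell(1)$ and has index at most $4^n$ in $G$;
\item $\cL(G^{(2)})=\cS(G)$.
\end{enumerate}
\end{proposition}

The point of (2) is to pass from squares to products of squares. We do so by showing that $\cS(G)$ becomes a ring once suitable scalars are adjoined.

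\begin{proof}
(1) Every element of the pro-$\ell$ group $G\cap\cB_\ell(1)$ is a square in that group. Thus the elementary abelian $2$-group $G/G^{(2)}$ is a quotient of $G(\ell)$, and hence of a Sylow $2$-subgroup $P$ of $G(\ell)$. The kernels of the projections on the first $j$ factors, $0\leq j\leq n$, filter $P$ with $n$ successive quotients, each of which embeds in $\SL_2(\F_\ell)$. A finite $2$-group with at most one involution is cyclic or generalized quaternion \cite[Satz III.8.2]{Huppert}, so each quotient is generated by two elements. Therefore $P$ is generated by $2n$ elements, and $[G:G^{(2)}]\leq2^{2n}$.

(2) Write $S=\cS(G)$ and let $A=\{\lambda\in R \mid \lambda S\subseteq S\}$, a $\Z_\ell$-subalgebra of $R$. Let $a,b\in G$ and $\tau=\tr(a)$. From $a^{-1}=\tau-a$ and $\tau a=a^2+1$ we get
\begin{align*}
(a^{-1}b)^2&=(\tau^2-1)b^2-ba^2b-\tau ab^2+abab,\\
(aba^{-1})^2&=\tau ab^2-ab^2a.
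\end{align*}
Adding these two expressions to $(ba)^2$ yields the identity
\begin{equation}\label{eq_ThreeSquares}
(ba)^2+(a^{-1}b)^2+(aba^{-1})^2=(\tau^2-1)b^2+(ab-ba)^2.
\end{equation}
The last term is the square of a traceless matrix, hence a scalar. Applying $\Theta$ to \eqref{eq_ThreeSquares} thus shows that $(\tau^2-1)\Theta(b^2)\in S$. As $b$ is arbitrary, $\tr(a)^2$ belongs to $A$ for every $a\in G$.

Next, \eqref{eq_CH} gives
\[
\tr(a)\tr(b)=\tr(ab)+\tr(a^{-1}b),\qquad 2\tr\bigl(\Theta(a)\Theta(b)\bigr)=\tr(ab)-\tr(a^{-1}b),
\]
and multiplying these equations we find
\[
2\tr\bigl(\Theta(a^2)\Theta(b^2)\bigr)=\tr(ab)^2-\tr(a^{-1}b)^2\in A.
\]
So $\tr(XY)\in A$ for all $X,Y\in S$. We also have $[X,Y]\in S$ by lemma \ref{lemma_Bracket}, because $S$ is stable under conjugation by $G$. Since $2XY=\tr(XY)+[X,Y]$ for traceless $X$ and $Y$, the module $A\oplus S\subseteq M_2(R)$ is closed under multiplication. It contains every square
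\[
a^2=\tfrac12\bigl(\tr(a)^2-2\bigr)+\Theta(a^2),
\]
hence every product of squares, that is, all of $G^{(2)}$. Applying $\Theta$ gives $\cL(G^{(2)})\subseteq S$, and the opposite inclusion holds by definition.
\end{proof}

\section{$\ell=2$}\label{sect_Even}
The previous argument divides by $2$. For groups that are trivial modulo $4$ we can do without it, since each element is then a power series in its own square.

\begin{proposition}\label{prop_Even}
Let $G$ be a closed subgroup of $\cB_2(2)$ and $k>0$. If $\cL(G)$ contains $2^k\fg$, then $\cS(G)$ contains $2^{3k-1}\fg$.
\end{proposition}

\begin{proof}
Let $g\in G$. We have $g^2\equiv1\pmod 8$, and $v_2\binom{1/2}{j}=-j-v_2(j!)\geq1-2j$ for $j\geq1$. Hence the term of index $j\geq1$ in the series
\[
g'=\sum_{j\geq0}\binom{1/2}{j}(g^2-1)^j
\]
lies in $2^{j+1}M_2(R)$. The sum $g'$ commutes with $g$, has the same square, and is congruent to $1$ modulo $4$. Thus $(g-g')(g+g')=0$ with $(g+g')/2$ invertible, and so $g'=g$.

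Now apply $2^{2k-1}\Theta$ to the series. The terms with $j\leq k$ are sent into $\cS(G)$, because $(g^2-1)^j$ is an integral combination of squares of elements of $G$. The terms with $j>k$ lie in $2^{k+2}M_2(R)$, so they are sent into $2^{3k}\fg$. It follows that
\[
2^{3k-1}\fg\subseteq2^{2k-1}\cL(G)\subseteq\cS(G)+2^{3k}\fg,
\]
and Nakayama's lemma gives $2^{3k-1}\fg\subseteq\cS(G)$.
\end{proof}

\section{Conclusion of the proof}
We now prove theorem \ref{thm_Main}, beginning with odd $\ell$. If $G$ contains $\cB_\ell(7)$ we take $H=G$. Otherwise, as $G$ is open, there is a largest integer $k_0>0$ such that $G$ does not contain $\cB_\ell(6k_0+1)$. It suffices to find a subgroup $H$ of $G$, of index at most $\max\{12,4^n\}$, such that
\begin{equation}\label{eq_Goal}
H\supseteq G\cap\cB_\ell(1)\qquad\text{and}\qquad\cL(H)\not\supseteq\ell^{k_0}\fg.
\end{equation}
Indeed, such an $H$ is open, and if $\cL(H)$ contains $\ell^k\fg$ then $k>k_0$, whence $\cB_\ell(6k+1)\subseteq G\cap\cB_\ell(1)\subseteq H$.

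By the choice of $k_0$, one of the hypotheses of theorem \ref{thm_Criterion} fails for $G$ and $s=k=k_0$.
\begin{itemize}
\item If (a) fails, we take $H=G^{(2)}$. By proposition \ref{prop_Odd} this group has index at most $4^n$ and satisfies \eqref{eq_Goal}.
\item If (b) fails, the reduction $G_i(\ell^{k_0+1})\to G_i(\ell)$ is injective for some $i$. By lemma \ref{lemma_Dickson}, $G_i(\ell^{k_0+1})$ has a cyclic subgroup of index at most $12$, and we let $H$ be its inverse image in $G$. The first condition in \eqref{eq_Goal} follows from the injectivity, and the second from lemma \ref{lemma_Cyclic}.
\end{itemize}

Finally let $\ell=2$ and $H=G\cap\cB_2(2)$, whose index in $G$ divides $|\SL_2(\Z/4\Z)|^n=48^n$. Suppose that $\cL(H)$ contains $2^k\fg$. By proposition \ref{prop_Even}, $H$ satisfies hypothesis (a) of theorem \ref{thm_Criterion} with $s=3k-1$. It also satisfies (b), since $H_i(4)$ is trivial while $H_i(2^{k+2})$ is not even cyclic, by lemma \ref{lemma_Cyclic}. As $4(3k-1)+2k+7=14k+3$, we conclude that $H$ contains $\cB_2(14k+3)$. \qed

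\end{document}
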